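\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\hu}{\hat u}
\newcommand{\hv}{\hat v}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
\textbf{\Large Colliding Waves and Strings for an Arbitrarily\\
Accelerating Quark-Antiquark Pair in $AdS_{d+1}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
Starting from the expanding open string dual to a uniformly accelerating
heavy quark-antiquark pair, we let both particles leave their hyperbolas
along independent, arbitrary smooth timelike trajectories, and construct the
exact retarded string in $AdS_{d+1}$ for every $d\ge2$. In the region where
the two emitted nonlinear waves collide, the string is expressed through
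one linear integral operator, which is invertible for all trajectories.
The solution holds until a wave reaches the opposite endpoint, and for all
time if the particles stay out of causal contact. In $AdS_3$ we show that
the cusps of the string are exactly the zeros of a Fredholm determinant
built from the rates of change of the two accelerations. If the
accelerations change monotonically in the same direction, no cusp forms at
any amplitude. If they do so in opposite directions, a cusp forms if and
only if an explicit operator norm reaches one.
\end{abstract}

\section{Introduction}

In the AdS/CFT correspondence \cite{JM} a heavy color singlet
quark-antiquark pair at strong coupling is represented by a classical open
string with both ends on the AdS boundary. For a pair with uniform
back-to-back acceleration $1/b$ this string is the semicircle \cite{BX}
\begin{equation}
x^2+z^2=t^2+b^2 ,
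\label{xi}\end{equation}
whose worldsheet wormhole has served as a model of an entangled pair
\cite{JK}. Ryang \cite{SR} has generated (\ref{xi}) from a straight string
by the isometries of $AdS_3$, and has recovered it in the conformal gauge by
gluing exterior and interior strings. Since isometries preserve totally
geodesic surfaces, the acceleration obtained in this way is always uniform.

For a single quark on an arbitrary trajectory the retarded and advanced
strings have been found by Mikhailov \cite{AM}. Chernicoff, G\"uijosa and
Pedraza \cite{CGP} have obtained an infinite family of pair solutions by
joining a retarded quark string to an advanced antiquark string
(see also \cite{HS}). All waves on such a string run in one direction, and
the antiquark absorbs a wave prepared in the remote past. Murata \cite{KM}
has changed the acceleration of one endpoint of (\ref{xi}) and found fast
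scrambling. When both endpoints are driven causally, two retarded waves
cross, and these solutions no longer describe the string.

The crossing has been studied in $AdS_3$ with segmented strings
\cite{DV,CGST}, which are exact for piecewise constant accelerations and are
evolved one collision at a time. Colliding waves \cite{DVC} and the
production of cusps \cite{IM,DVP} have been investigated numerically. It has
been observed \cite{DVP} that the behavior depends on whether the reduced
equation \cite{VS} is of sinh-Gordon or cosh-Gordon type.

On the mathematical side, Krichever \cite{IK} has reduced the
characteristic problem for chiral fields to a Riemann-Hilbert problem.
Related loop group constructions of timelike surfaces are available in flat
space \cite{DIT,BS} and, recently, in $AdS_3$ \cite{BG}. They require a
Birkhoff factorization at each worldsheet point, which for a noncompact
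group is in general guaranteed only on an open set. There is also an
abstract existence theorem for strings in globally hyperbolic spacetimes
\cite{OM}, which gives no formula for the solution.

We will construct the retarded string for two independent smooth
trajectories in any dimension, including $AdS_5$. In Section 2 we put the
two Mikhailov strings in a common conformal gauge. In Section 3 we solve the
collision problem by the formula (\ref{main}), which contains no spectral
parameter and needs no solvability or smallness condition, and glue the
pieces smoothly. We borrow the spinor form of chiral models from \cite{ZM}
and the idea of an operator identity from \cite{LS}; see \cite{AS} for a
spectral approach to the sine-Gordon characteristic problem.

In Section 4 we will locate the cusps in $AdS_3$ and derive sharp criteria
for their formation. Ratios of Fredholm determinants are a familiar source
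of sine-Gordon and sinh-Gordon solutions \cite{CP,TW}. Here the kernels are
determined directly by the particle trajectories, and this is what makes the
criteria possible.

\section{The exterior strings}

We describe $AdS_{d+1}$ of unit radius as (the cover of) the quadric
$X\cdot X=-1$ in $R^{2,d}$, with timelike directions $-1$ and $0$. The
Poincare coordinates $z$ and $x^\mu=(t,x,\dots)$ are introduced by
\begin{equation}
X^\mu=\frac{x^\mu}{z},\qquad X^{-1}+X^d=\frac1z,\qquad
X^{-1}-X^d=\frac{z^2+x_\mu x^\mu}{z}.
\end{equation}
In null worldsheet coordinates the equation of motion and the Virasoro
constraints read
\begin{equation}
\pa_u\pa_vX=(\pa_uX\cdot\pa_vX)X,\qquad (\pa_uX)^2=(\pa_vX)^2=0 .
\label{eom}\end{equation}

Let $x^\mu(\tau)$ and $\bar x^\mu(\tau)$ be smooth timelike trajectories
of the quark and the antiquark, parametrized by proper time and extending to
$t=\infty$. Up to a time $\tau_0$ they are the ends of (\ref{xi}),
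\begin{equation}
t=\bar t=b\sinh\frac\tau b,\qquad x=-\bar x=b\cosh\frac\tau b
\qquad(\tau\le\tau_0),
\label{hy}\end{equation}
with vanishing transverse coordinates. Afterwards they are arbitrary.
We define $\chi(\tau)$ by
\begin{equation}
\ddot\chi=\frac14\,\ddot x_\mu\ddot x^\mu\,\chi,\qquad
\chi=\sqrt{\frac{2b}{\cosh(\tau_0/b)}}\;\cosh\frac{\tau+\tau_0}{2b}
\quad\mbox{for }\tau\le\tau_0 .
\label{chi}\end{equation}
As long as $\chi>0$ we put
\begin{equation}
u=\int_{\tau_0}^\tau\frac{d\tau}{\chi^2},\qquad Z(u)=\frac{Y}{\chi^2},\qquad
Y=\Big(\frac{1+x_\mu x^\mu}{2},\,x^\mu,\,\frac{1-x_\mu x^\mu}{2}\Big),
\label{uz}\end{equation}
and call the upper end of the range of $u$ by $u_*\le\infty$. The same
definitions for the antiquark give $\bar\chi$, $v$, $\bar Z(v)$ and $v_*$.
A prime on a function denotes its derivative with respect to $u$ or $v$.

We have $Y^2=0$, $\dot Y^2=-1$, $\ddot Y^2=\ddot x_\mu\ddot x^\mu$ and
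$Z'=\dot Y-2(\dot\chi/\chi)Y$. Hence
$(Z'')^2=\chi^4(\ddot Y^2-4\ddot\chi/\chi)$, and (\ref{chi}) gives
\begin{equation}
Z^2=Z\cdot Z'=Z'\cdot Z''=(Z'')^2=0,\qquad Z\cdot Z''=-(Z')^2=1 .
\label{gram}\end{equation}
The two exterior strings are
\begin{equation}
X=Z'(u)-\frac{2vZ(u)}{1+uv}\quad(v\le0),\qquad
X=\bar Z'(v)-\frac{2u\bar Z(v)}{1+uv}\quad(u\le0),
\label{ext}\end{equation}
both restricted to $1+uv>0$. With $\varrho=-2v/(1+uv)$ the first obeys
$\pa_uX=Z''+\varrho Z'+\varrho^2Z/2$ and $\pa_vX=(\pa_v\varrho)Z$, so that
(\ref{eom}) follows from (\ref{gram}). It has the form $X=\dot Y+Y/z$, which
places the string bit of depth $z$ at $x^\mu(\tau)+z\dot x^\mu(\tau)$. This
is the retarded solution of \cite{AM}, and it ends on the quark at $uv=-1$.
The second is the retarded solution for the antiquark.

For $\tau\le\tau_0$ both $Z$ and $\bar Z$ lie in the three-dimensional
subspace of $R^{2,d}$ which cuts out (\ref{xi}), and $Z,Z',Z''$ are a basis
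of it. From (\ref{hy}) and (\ref{chi}) the function
\begin{equation}
k(u)\equiv-2Z(u)\cdot\bar Z(0)=
\frac{(x(\tau)-\bar x(\tau_0))^2}{\chi(\tau)^2\,\bar\chi(\tau_0)^2}
\label{kk}\end{equation}
equals $1$ there, where the numerator is the Minkowski interval. Comparing
with (\ref{gram}) we find $Z''=-2\bar Z(0)$, and similarly
$\bar Z''=-2Z(0)$. Direct substitution gives $Z'(0)=\bar Z'(0)\equiv X_0$.
Thus $Z$ and $\bar Z$ are quadratic polynomials for negative arguments,
and for $u,v\le0$ both expressions (\ref{ext}) reduce to
\begin{equation}
X=\frac{(1-uv)X_0-2u\bar Z(0)-2vZ(0)}{1+uv},
\label{kr}\end{equation}
which is a part of the undisturbed string (\ref{xi}). The two wave fronts
$u=0$ and $v=0$ meet at $X_0$. For $\tau_0<0$ this point has
\begin{equation}
t=\frac{b}{\sinh(|\tau_0|/b)},\qquad x=0,\qquad z=b\coth\frac{|\tau_0|}{b},
\label{meet}\end{equation}
while for $\tau_0\ge0$ it lies on or beyond the Poincare horizon.

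After the meeting the front of the antiquark wave follows the curve $Z'(u)$,
on which $1/z=-2\dot\chi/\chi$. A zero of $\chi$ therefore means that this
wave arrives at the quark. This cannot happen while the quark is spacelike
separated from $\bar x(\tau_0)$. Indeed, the projection of the null vector
$-2\bar Z(0)$ on the span of $Z,Z',Z''$ has square $2kk''-k'^2$, and the
orthogonal complement of this span is spacelike. Hence $(\sqrt k)''\le0$
while $k>0$. With $k(0)=1$ and $k'(0)=0$ we get $k\le1$, and (\ref{kk})
bounds $\chi^2$ from below by a positive multiple of the interval.
By Sturm comparison in (\ref{chi}), $\chi$ also stays positive whenever
$\ddot x_\mu\ddot x^\mu\ge1/b^2$ throughout.

It remains to solve (\ref{eom}) on the rectangle
$\mathcal R=[0,u_*)\times[0,v_*)$ with
\begin{equation}
X(u,0)=A(u)\equiv Z'(u),\qquad X(0,v)=B(v)\equiv\bar Z'(v).
\label{data}\end{equation}
Both curves are null. They are future directed, since their tangents have
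negative product with the future-directed retarded rays of (\ref{ext}).

\section{The interior string in the string sigma model}

We will repeatedly use a standard fact, proved by Picard iteration. If
$\pa_vy_1$ and $\pa_uy_2$ are prescribed as linear, possibly inhomogeneous,
expressions in $(y_1,y_2)$ with smooth coefficients, then smooth values of
$y_1$ on $v=0$ and of $y_2$ on $u=0$ determine a unique smooth solution on
the whole rectangle. We call such a system a linear Goursat system. Applied
to the difference of two solutions, this fact shows that (\ref{eom}) and
(\ref{data}) have at most one smooth solution.

First we convert the data into spinors. Take $N\times N$ Dirac matrices
$\Gamma_M$ of $R^{2,d}$, with $\Gamma_{-1},\Gamma_0$ anti-Hermitian and the
others Hermitian, and identify a vector $X$ with $X^M\Gamma_M$. The matrix
$J=\Gamma_{-1}\Gamma_0$ satisfies $J^\dagger=-J$ and
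$\Gamma_M^\dagger J=J\Gamma_M$, so that $\Lambda^\dagger J\Lambda=J$ for
$\Lambda$ in the connected spin group. This group acts transitively on the
pairs formed by a point of the quadric and a nonzero future null tangent.
We may therefore choose a smooth $\Lambda(u)$ with
\[
A=\Lambda\Gamma_{-1}\Lambda^{-1},\qquad
A'=\Lambda(\Gamma_0+\Gamma_1)\Lambda^{-1}.
\]
Now $\Gamma_{-1}(\Gamma_0+\Gamma_1)=2\Pi J$, where
$\Pi=(1+\Gamma_0\Gamma_1)/2$ is an orthogonal projector. Setting
$\al=\Lambda\Pi$, and defining $\be$ from $B$ in the same way, we have
\begin{equation}
A'=2\al\al^\dagger JA,\qquad B'=2\be\be^\dagger JB,\qquad J^\dagger=-J .
\label{sp}\end{equation}
From here through (\ref{gf}) we use only (\ref{sp}) and $A(0)=B(0)=X_0$.

Let the matrix $H(s,r)$ be the solution on $\mathcal R$ of the Volterra
equation
\begin{multline}
H(s,r)-\int_0^s\al(s)^\dagger J\al(s_1)H(s_1,r)\,ds_1\\
+\int_0^rH(s,r_1)\be(r_1)^\dagger J\be(r)\,dr_1=\al(s)^\dagger J\be(r).
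\label{vol}\end{multline}
It exists and is unique and smooth, because (\ref{vol}) is a linear Goursat
system for $\int_0^s\al H$ and $\int_0^rH\be^\dagger$.

For a fixed point $(u,v)$ let $I$ be the disjoint union of the intervals
$0\le s\le u$ and $0\le r\le v$, and denote their upper ends by $\hu$ and
$\hv$. On square integrable vector functions on $I$ we define
\begin{equation}
M=1+K,\qquad K=\begin{pmatrix}0&-H\\H^\dagger&0\end{pmatrix},
\label{mm}\end{equation}
where $H$ stands for the integral operator with kernel $H(s,r)$. Since $K$
is anti-Hermitian, $M$ is invertible at every point of $\mathcal R$, with
\begin{equation}
\|M^{-1}\|\le1 .
\label{nb}\end{equation}
Write $M^{-1}=1+\rho$. The kernel of $\rho=-K+KM^{-1}K$ is smooth in its
arguments $i,j\in I$ and in $(u,v)$, as one sees by rescaling the intervals
to unit length. Differentiating $\rho+K+K\rho=0$ with respect to the limits
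of integration and applying $M^{-1}$ we obtain
\begin{equation}
\pa_u\rho(i,j)=\rho(i,\hu)\rho(\hu,j),\qquad
\pa_v\rho(i,j)=\rho(i,\hv)\rho(\hv,j).
\label{var}\end{equation}
Conjugation by ${\rm diag}(1,-1)$ turns $M$ into $M^\dagger$, so that we can
write
\begin{equation}
\rho(\hu,\hv)\equiv\om,\qquad \rho(\hv,\hu)=-\om^\dagger .
\end{equation}

Let $w$ be the function on $I$ equal to $\al$ and $\be$ on the two
intervals, and let $y$ equal $\al^\dagger JA$ and $\be^\dagger JB$ on them.
We define the endpoint values
\[
e=(wM^{-1})(\hu),\quad f=(wM^{-1})(\hv),\quad
m=(M^{-1}y)(\hu),\quad n=(M^{-1}y)(\hv).
\]
The relations (\ref{var}) lead to
\begin{gather}
\pa_ve=-f\om^\dagger,\qquad\pa_uf=e\om,\qquad
\pa_vm=\om n,\qquad\pa_un=-\om^\dagger m,
\label{lin}\\
\pa_u\int_IwM^{-1}y=em,\qquad\pa_v\int_IwM^{-1}y=fn .
\label{bil}\end{gather}

The equation (\ref{vol}) has been chosen so that $\om$ is bilinear in $e$
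and $f$. To see this, let $V$ have the kernel $w(i)^\dagger Jw(j)$ when
$i<j$ lie in the same interval, and zero otherwise. With $T=\frac12+V$,
\begin{equation}
M^\dagger T-T^\dagger M=V-V^\dagger-K-KV-V^\dagger K=w^\dagger Jw ,
\label{oi}\end{equation}
where the last operator has the kernel $w(i)^\dagger Jw(j)$ on all of
$I\times I$. In the second equality the diagonal blocks agree by the
definition of $V$, the upper right block is (\ref{vol}), and the remaining
block follows because both sides are anti-Hermitian. We multiply by
$(M^\dagger)^{-1}$ on the left and by $M^{-1}$ on the right to get
\[
(wM^{-1})^\dagger J(wM^{-1})=V-V^\dagger+\tfrac12(\rho-\rho^\dagger)
+V\rho-\rho^\dagger V^\dagger .
\]
The off-diagonal kernels are continuous and can be evaluated at $(\hu,\hv)$.
Every term containing $V$ drops out, since no point of either interval lies
above its upper end. What remains is
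\begin{equation}
e^\dagger Jf=\om .
\label{key}\end{equation}

Now define the currents $j_u=2ee^\dagger J$ and $j_v=2ff^\dagger J$. From
(\ref{lin}) and (\ref{key}) we have $\pa_ve=\frac12j_ve$ and
$\pa_uf=\frac12j_uf$, and hence
\begin{equation}
\pa_vj_u=\tfrac12[j_v,j_u],\qquad\pa_uj_v=\tfrac12[j_u,j_v].
\label{pcm}\end{equation}
The system $\pa_ug=j_ug$, $\pa_vg=j_vg$ is therefore compatible, and has a
solution on $\mathcal R$ with $g(0,0)=X_0$. Since $e=\al$ on $v=0$ and
$f=\be$ on $u=0$, (\ref{sp}) shows that $g$ takes the values (\ref{data}).
Using (\ref{key}) again we find
\[
\pa_v(e^\dagger Jg)=\om f^\dagger Jg,\qquad
\pa_u(f^\dagger Jg)=-\om^\dagger e^\dagger Jg .
\]
This is the linear Goursat system obeyed by $(m,n)$, with the same data.
Thus $\pa_ug=2em$ and $\pa_vg=2fn$, and (\ref{bil}) integrates to
\begin{equation}
g=X_0+2\int_IwM^{-1}y .
\label{gf}\end{equation}

We still have to show that the matrix $g$ is a point of $AdS_{d+1}$. By
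(\ref{pcm}), the components of $j_u,j_v$ in a real linear complement of the
spin Lie algebra obey a homogeneous linear Goursat system with zero data.
Hence both currents lie in that algebra. The anticommutators
$C_u=\{j_u,g\}$ and $C_v=\{j_v,g\}$ satisfy
\[
\pa_vC_u=\tfrac12[j_v,C_u]+\tfrac12\{j_u,C_v\}
\]
and the equation with $u$ and $v$ exchanged. Their data also vanish, so
$C_u=C_v=0$ and
\[
\pa_ug=\tfrac12[j_u,g],\qquad\pa_vg=\tfrac12[j_v,g].
\]
Together with (\ref{pcm}) this says that, at fixed $u$, the pair
$(g,\pa_ug)$ is the image of $(A,A')$ under a $v$-dependent element of the
connected spin group. Thus $g$ is a vector with $g^2=-1$, and $\pa_ug$ is a
nonzero future null vector. The same holds for $\pa_vg$. Finally
$\pa_ug\,\pa_vg=j_uj_v$, so that
\begin{equation}
\pa_u\pa_vg=\tfrac12\{j_u,j_v\}g=(\pa_ug\cdot\pa_vg)\,g .
\end{equation}

We have thus proved our main result. \emph{For all trajectories and every
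$d\ge2$, the problem (\ref{eom}), (\ref{data}) has a unique smooth solution
on the whole of $\mathcal R$, given by}
\begin{equation}
X(u,v)=X_0+2\int_I\begin{pmatrix}\al&\be\end{pmatrix}
\begin{pmatrix}1&-H\\H^\dagger&1\end{pmatrix}^{-1}
\begin{pmatrix}\al^\dagger JA\\ \be^\dagger JB\end{pmatrix}.
\label{main}\end{equation}
Dropping $H$ would leave the flat space superposition $A(u)+B(v)-X_0$.
The trace of $j_uj_v$ gives the induced metric
\begin{equation}
ds_{ws}^2=-\frac8N\,{\rm tr}(\om\om^\dagger)\,du\,dv .
\end{equation}
Where $\om\ne0$ the map $X$ is a timelike immersion and solves the
Nambu-Goto equation. Where $\om=0$ the two null tangents are parallel and
the string moves at the speed of light. We call such a point a cusp. The
formula (\ref{main}) continues the map smoothly through all cusps.

Let us glue (\ref{main}) to (\ref{ext}) and to the undisturbed string.
Along $v=0$, differentiation of (\ref{eom}) gives successively a linear
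ordinary differential equation in $u$ for each $\pa_v^lX$, $l\ge1$, with
coefficients fixed by the lower derivatives. On both sides of the line the
initial value at $u=0$ is $\bar Z^{(l+1)}(0)$. All derivatives therefore
match. The same holds along $u=0$, so \emph{the glued solution is
$C^\infty$.}

Since $\pa_uX$ and $\pa_vX$ are future directed, $X(u,v)$ lies in the causal
future of the quark event labelled by $u$ and of the antiquark event
labelled by $v$. If $\chi$ and $\bar\chi$ have no zeros, the times of these
events diverge as $u\to u_*$ and $v\to v_*$, so the far edges of
$\mathcal R$ are not reached at finite Poincare time. The solution then
describes the entire evolution. By Section 2 this covers every pair which
stays out of causal contact.

\section{Cusps on the string in $AdS_3$}

For $d=2$ the kernel $H$ can be taken to be a real scalar. With
$x^\pm=t\pm x$ we represent a point by
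\[
X=\frac1z\begin{pmatrix}x^+x^--z^2&x^+\\x^-&1\end{pmatrix},\qquad
X\cdot X=\det X,
\]
and take $J$ such that $e^TJf=e_1f_2-e_2f_1\equiv\br ef$. We write
$\dot x^\pm=e^{\pm\theta}$ for the quark. Let $a=\dot\theta$ be its proper
acceleration and $\bar a$ that of the antiquark, both counted positive in
the $+x$ direction. The columns
$\vp_\pm=e^{\mp\theta/2}\chi^{-1}(x^\pm,1)^T$ and their antiquark analogues
satisfy $Z=\vp_+\vp_-^T$, $\br{\vp_\pm'}{\vp_\pm}=1$ and, by (\ref{chi}),
\begin{equation}
\vp_\pm''=\pm q\vp_\pm,\quad\bar\vp_\pm''=\pm p\bar\vp_\pm,\qquad
q(u)=-\tfrac12\chi^4\dot a,\quad p(v)=-\tfrac12\bar\chi^4\dot{\bar a}.
\label{qp}\end{equation}
The $SL(2,R)_L\times SL(2,R)_R$ isometries multiply these columns by constant
matrices and leave $q$ and $p$ unchanged. The uniformly accelerating strings
of \cite{BX,SR} are the case $q=p=0$.

Since $A'=2\vp_+'\vp_-'^{\,T}$, the relations (\ref{sp}) hold with
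$\al=\vp_+'$ and $\be=\bar\vp_+'$. The currents are now traceless and
nilpotent, so that $\det g=-1$ and the tangents of $g$ are null. Moreover
$\frac12\{j_u,j_v\}=-2\om^2=\frac12\det(\pa_ug+\pa_vg)$. Hence (\ref{gf})
solves (\ref{eom}), and by uniqueness it is the string of Section 3:
\begin{equation}
X=X_0+2\int_I\begin{pmatrix}\vp_+'&\bar\vp_+'\end{pmatrix}M^{-1}
\begin{pmatrix}\vp_-'^{\,T}\\ \bar\vp_-'^{\,T}\end{pmatrix},\qquad
ds_{ws}^2=-4\om^2du\,dv .
\label{x3}\end{equation}

Let us simplify (\ref{vol}), dropping the index $+$. From (\ref{hy}) and
(\ref{chi}) we have $\bar\vp(0)=-\vp'(0)$ and $\bar\vp'(0)=\vp(0)$. Define
\[
(Lh)(s)=h(s)-\Big\langle\vp'(s),\int_0^s\vp'h\Big\rangle,\qquad
(K_qh)(s)=\int_0^sds_1\,q(s_1)\int_0^{s_1}h ,
\]
and likewise $\bar L$ and $K_p$ acting on $r$. The derivative of
$\br{\vp}{\int_0^s\vp'h}$ is $-Lh$. Therefore
$(Lh)'=h'+q\int_0^sLh$, that is, $(1-K_q)L=1$. With $Q=\int_0^sq$ and
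$P=\int_0^rp$ we also find
\[
(1-K_q)\vp'=\vp'(0)+Q\vp(0),\qquad(1-K_p)\bar\vp'=\vp(0)-P\vp'(0).
\]
The equation (\ref{vol}) reads $(L+\bar L-1)H=\br{\vp'}{\bar\vp'}$. Applying
$(1-K_q)(1-K_p)$ turns it into $(1-K_qK_p)H=1+QP$, which is equivalent to
the symmetric pair
\begin{equation}
\pa_s\pa_rG=H,\qquad\pa_s\pa_rH=q(s)p(r)G,\qquad
G=H=1\ \mbox{ on the axes}.
\label{gh}\end{equation}
For $q=p=0$ we get $H=1$ and $\om=1/(1+uv)$, in agreement with (\ref{kr}).

Next we derive the equation for $\om$. From $\pa_ve=-\om f$, $\pa_uf=\om e$
and $\br ef=\om$ it follows that $\br e{\pa_ue}$ is independent of $v$, and
so equals its value $q$ at $v=0$. Similarly $\br f{\pa_vf}=p$. We also have
$\pa_u\pa_v\om=\br{\pa_ue}{\pa_vf}-\om^3$, while the Pl\"ucker identity gives
$\om\br{\pa_ue}{\pa_vf}=qp+\pa_u\om\,\pa_v\om$. Thus we recover the reduced
equation of \cite{VS},
\begin{equation}
\pa_u\pa_v\ln|\om|=\frac{qp}{\om^2}-\om^2,\qquad\om=1\ \mbox{ on the axes}.
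\label{sg}\end{equation}
The scalar curvature of the worldsheet is $-2+2qp/\om^4$, and diverges at
any cusp with $qp\ne0$.

We introduce two Fredholm determinants, with $s\in[0,u]$ and $r\in[0,v]$,
\begin{equation}
D=\det M=\det(1+H^TH)\ge1,\qquad\Delta=\det(1+G^Tq\,G\,p).
\end{equation}
Since $\pa_u\ln D=-\rho(\hu,\hu)$, the relations (\ref{var}) yield
\begin{equation}
\pa_u\pa_v\ln D=\om^2 .
\label{dd}\end{equation}
The derivations of (\ref{sg}) and (\ref{dd}) apply to any smooth $q,p$, with
$\vp,\bar\vp$ defined by (\ref{qp}) and the above initial conditions.

Suppose first that $q,p>0$. In the coordinates $Q,P$ the system (\ref{gh})
keeps its form, with $G$ and $H$ exchanged and $q,p$ replaced by $1/q,1/p$.
The determinant $D$ of this dual system is $\Delta$. Calling its endpoint
value $\tilde\om$ and returning to $u,v$, we have from (\ref{sg}) and
(\ref{dd})
\[
\pa_u\pa_v\ln|\tilde\om|=\frac1{\tilde\om^2}-qp\,\tilde\om^2,\qquad
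\pa_u\pa_v\ln\Delta=qp\,\tilde\om^2 .
\]
So $\ln\om$ and $-\ln\tilde\om$ solve the same characteristic problem, and
$\om\tilde\om=1$ on any rectangle $[0,u]\times[0,v]$ where neither vanishes.
As both are continuous, neither can have a first zero. It follows that
$\ln(\Delta/D)$ and $\ln\om$ have the same mixed derivative. Both vanish on
the axes, and therefore
\begin{equation}
\om=\frac{\Delta}{D}=\frac{\det(1+G^Tq\,G\,p)}{\det(1+H^TH)} .
\label{rat}\end{equation}
For general $q,p$ on a compact rectangle we replace them by $q+c,p+c$. The
Picard series for (\ref{gh}) and the Fredholm series are entire in $c$, and
$M$ is invertible for real $c$. Hence $\om D-\Delta$ is real analytic in
$c$. It vanishes for large $c$, and so also at $c=0$. Thus \emph{for all
trajectories (\ref{rat}) holds, and the cusps are exactly the zeros of
$\Delta$.}

To extract criteria we define, on the rectangle $[0,u]\times[0,v]$, the
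kernel $\hat G=|q|^{1/2}G|p|^{1/2}$ and the numbers
\begin{equation}
\kappa=\|\hat G\|,\qquad
\nu=\int_0^u\!\!\int_0^v|qp|\,dr\,ds,\qquad
\mu=\int_0^u\!\!\int_0^v|qp|(1+sr)^2dr\,ds .
\end{equation}
In proper time,
$\nu=\frac14\int\chi^2|\dot a|d\tau\int\bar\chi^2|\dot{\bar a}|d\tau$.
Because $G(s,r)$ does not depend on $(u,v)$, the operator norm $\kappa$ is
continuous and nondecreasing in $u$ and $v$.

If $\dot a$ and $\dot{\bar a}$ are both nonnegative or both nonpositive, then
$\Delta=\det(1+\hat G^T\hat G)\ge1$. Hence \emph{accelerations which change
monotonically in the same direction never produce a cusp,} however large the
change.

If one is nonnegative and the other nonpositive, as for a mirror symmetric
pair with monotonic acceleration, then $\Delta=\det(1-\hat G^T\hat G)$. This
is positive for $\kappa<1$ and zero for $\kappa=1$. By the continuity and
monotonicity of $\kappa$, \emph{for opposite monotonic changes}
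\begin{equation}
[0,u]\times[0,v]\ \mbox{\emph{contains a cusp}}
\quad\Longleftrightarrow\quad\kappa(u,v)\ge1 .
\label{crit}\end{equation}

In this second case the threshold can be bracketed without solving
(\ref{gh}). On a rectangle where $H\ge0$, the equations $G=1+\iint H$ and
$H=1-\iint|qp|G$ imply that $1\le G\le1+sr$ and that $H$ is nonincreasing in
each variable. Testing $\hat G$ on $|q|^{1/2}$ and $|p|^{1/2}$ gives
$\kappa\sqrt\nu\ge1-H(u,v)\ge\nu$. Bounding $\kappa$ by the Hilbert-Schmidt
norm as well, we obtain
\begin{equation}
\nu\le1-H(u,v)\le\kappa^2\le\mu .
\label{ch}\end{equation}
Let the rectangle grow from the origin at fixed shape. By (\ref{ch}), $H$
cannot reach zero before $\kappa$ reaches one, so (\ref{ch}) stays valid up
to and including the first cusp. We conclude that
\begin{equation}
\mu<1\ \Longrightarrow\ \mbox{no cusp},\qquad
\nu\ge1\ \Longrightarrow\ \mbox{a cusp}.
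\label{two}\end{equation}

When $q$ and $p$ change sign, $\kappa<1$ still implies $\Delta\ne0$. From
(\ref{gh}) the maximum $S$ of $|G|/(1+sr)$ obeys $S\le1+\mu S$, so that
$\kappa^2\le\mu/(1-\mu)^2$ for $\mu<1$. Hence $\mu\le1/3$ excludes cusps for
arbitrary trajectories.

As an application we set $b=1$ and consider the mirror symmetric motion
\[
a=-\bar a=1+\epsilon\,h(\tau-\tau_0),\qquad\epsilon>0,
\]
where $h(\sigma)$ is smooth and nondecreasing, equal to $0$ for
$\sigma\le0$ and to $1$ for $\sigma\ge1$. Here $\chi>0$ at all times. We let
$\epsilon\to0$ and $\tau_0\to-\infty$, keeping fixed
\begin{equation}
\gamma=\frac\epsilon2\,e^{|\tau_0|}\int_0^1e^{-\sigma}\frac{dh}{d\sigma}\,d\sigma .
\end{equation}
For a sudden step this is the shock wave parameter of \cite{KM}. During the
pulse (\ref{chi}) gives $\chi^2=e^{|\tau_0|-\sigma}(1+O(\epsilon))$. Thus
$q=-p$ is supported in an interval $[0,u_1]$ with $u_1=O(\epsilon)$, and the
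total values of $\nu$ and $\mu$ are both $\gamma^2+O(\epsilon)$. By
(\ref{two}), for sufficiently small $\epsilon$ \emph{the string stays free of
cusps forever if $\gamma<1$, and develops one if $\gamma>1$.} The example
also shows that neither constant in (\ref{two}) can be improved.

We can locate this cusp, which lies in $[0,u_1]^2$. The initial values of
$\vp_\pm,\bar\vp_\pm$ and of their derivatives are unit vectors, and
$\int|q|\,du$ is bounded, so these columns stay bounded on $[0,u_1]$ by
Gronwall's inequality. Then (\ref{x3}) and (\ref{nb}) give
$X-X_0=O(\epsilon)$. By (\ref{meet}) the cusp lies inside the Poincare patch,
within $O(\epsilon)$ of $(t,x,z)=(0,0,1)$, the point where the four pieces of
\cite{SR} meet. Restoring $b$, an arbitrarily small relative increase
$\epsilon$ of both accelerations produces a cusp if it is made a proper time
$b\ln(1/\epsilon)+O(b)$ before the turning point, with the $O(b)$ term chosen
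so that $\gamma>1$.

\section{Conclusion}

We have extended the gluing construction of the accelerating string from
uniform acceleration in $AdS_3$ to two independently and arbitrarily driven
endpoints in $AdS_{d+1}$. The exterior pieces are Mikhailov's retarded
strings. The interior piece, in which the two waves cross, is given by
(\ref{main}). Its existence at any amplitude follows from the
anti-Hermiticity of $K$, which reflects the fact that both wave fronts are
future directed.

In $AdS_3$ we have written the induced metric in terms of two Fredholm
determinants governed by the linear system (\ref{gh}). This has given the
exact location of the cusps, their absence for monotonic changes of the
accelerations in the same direction, and the necessary and sufficient
condition (\ref{crit}) for changes in opposite directions. It has also given
the threshold $\gamma=1$ at which a small early disturbance of both endpoints
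makes the expanding string singular.

Our construction takes infinitely massive quarks and the string (\ref{xi})
as the initial state. If $\chi$ or $\bar\chi$ vanishes, a wave is reflected
at the opposite endpoint, and we have not described the part of the
worldsheet to the future of that reflection.

\end{document}
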